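\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dra}{\dashrightarrow}

\begin{document}
\title{Isogenies of prime degree between K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symplectic automorphism of prime order $p$ gives a rational map of
degree $p$ between two K3 surfaces, and it forces the Picard number to be
at least nine. We consider the maps of prime degree which are symplectic
quotients only locally, near their points of indeterminacy. They need not
be Galois and they exist for every prime. We prove that the Picard number
is always at least eight, and we give a divisibility condition on the
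transcendental lattices. The proof compares the Hodge index theorem on the
fibre square with two degenerations of type II exchanged by a reflection.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{N1} Nikulin shows that a symplectic automorphism of prime order
$p$ on a complex projective K3 surface $X$ exists only for $p=2,3,5,7$, and
that the Picard number $\rho$ is then at least $9,13,17,19$ respectively.
For odd $p$ Garbagnati and Sarti \cite{GS} compute the invariant lattice
and its orthogonal complement, whose discriminant groups are large
elementary $p$-groups. The resolved quotient $Y$ is again a K3 surface, so
the automorphism gives an \emph{isogeny} $X\dra Y$, by which we mean a
dominant rational map between K3 surfaces.

Much less is known about isogenies which are not Galois. An isogeny of
degree $d$ gives a Hodge isometry $T_Y(d)\otimes\Q\simeq T_X\otimes\Q$ of
transcendental lattices, and Shafarevich asked whether conversely such an
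isometry implies that there is an isogeny (see \cite{N3}, \cite{Ma}). The
answer is positive for $\rho\geq 19$, by work of Inose, Shioda, Nikulin and
Shafarevich, and when $Y$ is a Kummer surface \cite{Ma}. Boissi\`ere, Sarti
and Veniani \cite{BSV} study the lattices of isogenies of prime degree. The
Hodge theoretic condition alone puts no restriction on $\rho$. For a very
general surface with $\rho=1$, Dedieu \cite{De} relates self-maps to Severi
varieties, and non-existence results are stated in \cite{Ch} and \cite{KK}.
The case of self-maps is however listed as open in \cite[Problem 8]{JS},
and we do not use these results.

Our purpose is to show that Nikulin's restriction on the Picard number
persists, up to one unit, without any global symmetry. We call an isogeny a
\emph{local quotient} if near each point of indeterminacy it is a
symplectic quotient followed by a local isomorphism (Definition
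\ref{def:local}). The Galois isogenies have this property, and so do the
isogenies of odd degree between Kummer surfaces which come from abelian
surfaces, and all the simply branched isogenies with nodal branch curve.
The main result, Theorem \ref{main}, says that
\begin{center}
\emph{a local quotient of prime degree has $\rho\geq 8$.}
\end{center}
There is no assumption on the prime, on the monodromy group or on the
N\'eron--Severi lattice, and the surfaces need not be general. The theorem
also shows that the large $p$-part of the discriminant groups, seen in
\cite{GS} in the Galois case, is a general phenomenon. We do not settle
Shafarevich's question or the problem of self-maps; Section \ref{sec:final}
explains where the method stops.

The proof gives two incompatible estimates for the spectral radius $\mu(f)$
of $f_*f^*$ on $NS(Y)$. The bound $\mu(f)<p^2$ comes from the Hodge index
theorem on a fibre product, an idea which we take from Kulikov's work on
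Chisini's conjecture \cite{K2}. The bound $\mu(f)\geq p^2$ holds, for
$\rho\leq 7$, for every isogeny of degree $p$ which deforms with the
surfaces, whatever its singularities. As in Chen's paper \cite{Ch} we
follow the isogeny along the chain of ruled components of a degeneration of
type II. The new point is that a reflection in a $(-2)$-vector gives two
degenerations which are equivalent for $X$ and equivalent for $Y$, but on
which the isogeny acts in opposite ways.

In Section \ref{sec:prel} we give the definitions and some examples, and in
Section \ref{sec:square} we prove the upper bound. In Section
\ref{sec:II} we attach a numerical invariant to a degeneration of type II.
In Section \ref{sec:main} we state the main theorem and prove the lower
bound. In Section \ref{sec:fam} we deform local quotients, which concludes
the proof.

\section{Preliminary results}\label{sec:prel}
Let $f:X\dra Y$ be an isogeny of prime degree $p$ between complex
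projective K3 surfaces. The pull-back of the holomorphic two-form
$\sigma_Y$ is a non-zero multiple of $\sigma_X$. Hence $f$ is a local
isomorphism outside the finite set $\Sigma$ of its points of indeterminacy.
The graph of $f$ defines adjoint maps $f^*$ and $f_*$ between $H^2(Y,\Z)$
and $H^2(X,\Z)$. They preserve effective classes and nef classes. They also
preserve the transcendental lattices, and on these we have
\begin{equation}\label{eq:T}
f_*f^*=p,\qquad f^*f_*=p .
\end{equation}
In particular $X$ and $Y$ have the same Picard number $\rho$. The relations
\eqref{eq:T} can fail on algebraic classes, because of $\Sigma$. We put
\[
\mu(f):=\text{the spectral radius of $f_*f^*$ on $NS(Y)\otimes\R$}.
\]
We write $\ell_p(X)$ for the dimension of $(T_X^\vee/T_X)\otimes\Z/p\Z$.
Since $H^2(X,\Z)$ is unimodular, $\ell_p(X)\leq\rho$.

\begin{lemma}\label{lem:length}
If $f^*T_Y\subset pT_X^\vee$, then $\ell_p(X)+\ell_p(Y)\geq 22-\rho$, and
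so $\rho\geq 8$.
\end{lemma}
\begin{proof}
The image of $f^*$ in $T_X/pT_X$ lies in the radical of the bilinear form,
which has dimension $\ell_p(X)$. By adjunction $f_*T_X\subset pT_Y^\vee$,
so the rank of $f_*$ modulo $p$ is at most $\ell_p(Y)$. By \eqref{eq:T}, in
suitable bases $f^*$ and $f_*$ are diagonal with entries $1$ and $p$ in
complementary positions. So the two ranks modulo $p$ add up to $22-\rho$.
Finally $22-\rho\leq 2\rho$ gives $\rho\geq 8$.
\end{proof}

\begin{defi}\label{def:local}
The isogeny $f$ is a \emph{local quotient} if for every $x\in\Sigma$ there
are

1. a coordinate ball $U_x$ centered at $x$ and a finite group
$G_x\subset SU(2)$ acting linearly on it,

2. a local isomorphism $j_x:V_x\to Y$, where $V_x$ is the minimal
resolution of $U_x/G_x$,

\noindent such that $f|_{U_x}$ is the composition $U_x\dra V_x\to Y$.
\end{defi}

The group $G_x$ is not trivial. We denote by $C_x\subset V_x$ the
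exceptional curve. We do not require $j_x$ to be injective, so the images
of the components of $C_x$ can be singular and have positive
self-intersection.

Let $g:Z\to Y$ be the normalization of $Y$ in $\C(X)$, and let $B\subset Y$
be its branch curve. If $f$ is a local quotient, $Z$ is obtained from $X$
by replacing each $U_x$ by the normalization $Z_x$ of the graph of
$U_x\dra V_x$, because this modification of $X$ is finite over $Y$. So we
have a morphism $\pi:Z\to X$. The group $G_x$ acts on $Z_x$ with quotient
$V_x$. Since $C_x$ has normal crossings, $Z$ has only cyclic quotient
singularities. The form $\pi^*\sigma_X$ vanishes on every curve contracted
by $\pi$, so these curves are exactly the ramification curves of $g$.

\medskip
\noindent\textbf{Examples.} 1) The quotient by a symplectic automorphism of
order $p$ is a local quotient with $G_x=\Z/p\Z$.

2) An isogeny $A\to A'$ of abelian surfaces of odd prime degree induces a
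local quotient $Km(A)\dra Km(A')$ with $G_x=\{\pm1\}$. It is not Galois.

3) Assume that $B$ has only nodes and that all the ramification indices are
at most two. Then $f$ is a local quotient. Indeed at each point of $Z$
either $g$ is \'etale, or it has the form $(s,t)\mapsto(s^2,t)$, or two
branches of the ramification curve meet at a smooth point or at an $A_1$
point. In the last case the canonical divisor of the minimal resolution of
$Z$ has two intersecting branches of multiplicity one, which is impossible
on an iterated blow-up of a K3 surface. So $Z$ is smooth and its canonical
divisor is smooth and reduced, hence $Z$ is the blow-up of $X$ at distinct
points. The involution $s\mapsto -s$ is defined near each exceptional curve
and descends to $-1$ on $U_x$.

\section{The fibre square of a local quotient}\label{sec:square}

\begin{prop}\label{prop:upper}
If $f$ is a local quotient of prime degree $p$, then
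\[
\mu(f)\leq\max\{p,(p-2)^2\}<p^2 .
\]
\end{prop}
\begin{proof}
Put $\tau=\mu(f)-p$ and assume $\tau>0$. Since $f_*f^*$ preserves the nef
cone, the Perron--Frobenius theorem gives a nef class $h\neq0$ in
$NS(Y)\otimes\R$ with $f_*f^*h=\mu(f)h$. The class $\pi^*f^*h-g^*h$ is
represented by an $\R$-divisor $e=\sum_x e_x$, with $e_x$ supported on
$\pi^{-1}(x)$. It is determined by the equalities
\begin{equation}\label{eq:e}
e\cdot R=-g^*h\cdot R\leq 0\qquad\text{for all curves $R$ contracted by }\pi .
\end{equation}
Hence $e$ is effective and $e_x$ is $G_x$-invariant. Moreover
$g_*e\equiv\tau h$, so $e\neq0$ and $0>e^2=-e\cdot g^*h=-\tau h^2$. We can
therefore assume $h^2=1$, and then
\[
e^2=-\tau,\qquad e\cdot g^*h=\tau,\qquad (g_*e)^2=\tau^2 .
\]
By a theorem of Burnside \cite[Section 3.5]{DM}, a transitive group of
prime degree is contained in the affine group of $\Z/p\Z$ or is doubly
transitive. We apply this to the monodromy group of $g$.

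\smallskip
\emph{Case 1: the monodromy group is affine.} Then a non-trivial element
fixes at most one sheet. Let $z\in\pi^{-1}(x)$. At least two sheets come
together at $z$, and they form an orbit of the local monodromy group at
$g(z)$. A small loop around any branch of $B$ at $g(z)$ moves one of these
sheets, so that branch is the image of a ramification curve through $z$.
It follows that $j_x^{-1}(B)$ coincides with $C_x$ in a neighborhood of
$C_x$.

In this neighborhood the divisor $j_x^*(g_*e)$ is then effective and
supported on $C_x$. It has non-negative degree on each component of $C_x$,
since $h$ is nef. As $C_x$ is negative definite, this divisor is zero. But
$g_*e$ is non-zero and supported on the union of the curves $j_x(C_x)$, a
contradiction.

\smallskip
\emph{Case 2: the monodromy group is doubly transitive and not affine.} Now
$p\geq5$, and $Z\times_YZ$ has a single irreducible component besides the
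diagonal. Let $S$ be its normalization. The projections $q_1,q_2:S\to Z$
are finite of degree $p-1$, and $q_{1*}q_2^*=g^*g_*-\mathrm{id}$.

For each $x\in\Sigma$ choose $\gamma_x\neq1$ in $G_x$. The graph of
$\gamma_x$ is an irreducible component of $Z_x\times_YZ_x$, so it gives an
open embedding $Z_x\to S$. These embeddings have disjoint images. Let
$\Delta$ be the sum of the images of the $e_x$. Then
\[
q_{1*}\Delta=q_{2*}\Delta=e,\qquad \Delta^2=e^2=-\tau .
\]
Put $H=q_1^*g^*h=q_2^*g^*h$ and $F=q_1^*e+q_2^*e$. The projection formula
gives
\begin{gather*}
H^2=p(p-1),\qquad \Delta\cdot H=\tau,\qquad F\cdot H=2(p-1)\tau,\qquad
\Delta\cdot F=-2\tau,\\
F^2=2(p-1)e^2+2\bigl((g_*e)^2-e^2\bigr)=2\tau^2-2(p-2)\tau .
\end{gather*}
So $L=(p-2)\Delta-F$ satisfies
\[
L\cdot H=-p\tau,\qquad L^2=2\tau^2-(p-2)(p-4)\tau .
\]
Since $S$ is irreducible, the Hodge index theorem gives
$L^2H^2\leq(L\cdot H)^2$, that is
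\[
(p-1)\bigl(2\tau-(p-2)(p-4)\bigr)\leq p\tau .
\]
Hence $\tau\leq(p-1)(p-4)$ and $\mu(f)=p+\tau\leq(p-2)^2$.
\end{proof}

\section{Some general facts on degenerations of type II}\label{sec:II}
In this section $k$ is a field isomorphic to $\C$, $K$ is an algebraic
closure of $k(t)$, and $\nu$ is an extension to $K$ of the $t$-adic
valuation. A K3 surface $X$ over $K$ comes from a family over a curve, and
$\nu$ determines a point of this curve. By \cite{K1} and \cite{PP}, over
arbitrarily large finite extensions of $k(t)$ the family has a
\emph{Kulikov model} at this point: a semistable model with trivial
relative canonical bundle.

We assume that it is of type II. The special fibre is then a chain
$W_0\cup\dots\cup W_n$. The surfaces $W_0$ and $W_n$ are rational. The
others are birationally ruled over an elliptic curve $E_X$, and the double
curves are sections of the rulings. A generator $\sigma$ of the relative
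canonical bundle restricts on each $W_i$ to a two-form without zeros and
with simple poles along the double curves. For $0<i<n$ we can write
\begin{equation}\label{eq:form}
k(W_i)=k(E_X)(y),\qquad \sigma|_{W_i}=\pm\,\eta_X\wedge dy/y .
\end{equation}
The holomorphic form $\eta_X$ on $E_X$ is the same for all $i$, because the
residues on the two sides of a double curve are opposite.

\subsection{Ruled valuations}
Let $v$ be a valuation of $K(X)$ which extends $\nu$ and whose residue
field $k(v)$ has transcendence degree two over $k$. Over a finite extension
of $k(t)$ it is given by a component of multiplicity one in the special
fibre of some model. The order of $\sigma$ along it is
\[
v(\sigma)=v\bigl(\sigma/(du_1\wedge du_2)\bigr),
\]
where $u_1,u_2$ are any two functions with algebraically independent
residues. We call $v$ \emph{essential} if $v(\sigma)$ is minimal. The total
space of a Kulikov model is smooth, so the essential valuations are exactly
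the components of the Kulikov models, and any finite number of them appear
in a single model. Two of them have rational residue field. We call the
others \emph{ruled}; they are described by \eqref{eq:form}.

Let $\phi\in K(X)$ be non-constant. We denote by $[\phi]\in NS(X)$ the
class of its polar divisor, which is nef. For a ruled valuation $v$ we put
\[
d_v(\phi)=[k(v):k(E_X)(\bar\phi)]
\]
if $v(\phi)=0$ and the residue $\bar\phi$ is not in $k(E_X)$, and
$d_v(\phi)=0$ otherwise. So $d_v(\phi)$ is the degree of $\bar\phi$ on the
general fibre of the ruling.

\begin{defi}
For an effective class $c\in NS(X)$ we put
\[
b_\nu(X,c)=\sup\Bigl\{\sum_{v\ \mathrm{ruled}}d_v(\phi)\ :\
c-[\phi]\ \text{is effective or zero}\Bigr\},
\]
and $b_\nu(X,c)=0$ if there is no such $\phi$.
\end{defi}

\begin{lemma}\label{lem:bound}
There is a nef class $A$ such that $b_\nu(X,c)\leq A\cdot c$ for all
effective $c$. Moreover $b_\nu(X,c)>0$ for some $c$.
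\end{lemma}
\begin{proof}
Fix a projective semistable model of $X$. An essential valuation $v$ is
monomial at the generic point of one of the finitely many strata $W$ of the
special fibre \cite{MN}, and $k(v)$ is purely transcendental over $k(W)$.
If $v$ is ruled, it follows that $k(E_X)\subset k(W)$. This inclusion is
given by the Albanese map of $W$, so it depends only on $W$. For each such
$W$ choose a rational function $\xi_W$ which is regular at the generic
point of $W$ and restricts to a non-constant element of $k(E_X)$.

Let $v$ be ruled, with center $W$ and $d_v(\phi)>0$. The residues of $\phi$
and $\xi_W$ are algebraically independent, so $v$ extends the Gauss
valuation of $K(\phi,\xi_W)$. Summing over all such $v$, the fundamental
inequality of valuation theory gives
\[
\sum_v d_v(\phi)\leq\sum_v[k(v):k(\bar\phi,\bar\xi_W)]
\leq[K(X):K(\phi,\xi_W)]\leq[\phi]\cdot[\xi_W].
\]
So we can take $A=\sum_W[\xi_W]$. For the second statement take
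$c=[\phi]$, where $\phi$ lifts the function $y$ of \eqref{eq:form}.
\end{proof}

\subsection{The effect of an isogeny}

\begin{prop}\label{prop:two}
Let $f:X\dra Y$ be an isogeny of prime degree $p$ over $K$. Assume that $X$
and $Y$ are of type II and that $E_X$ has no complex multiplication.

(1) If $E_X\simeq E_Y$, then $b_\nu(X,f^*c)\geq p\,b_\nu(Y,c)$ for all
effective $c\in NS(Y)$.

(2) If there is an isogeny $E_X\to E_Y$ of degree $p$, then
$b_\nu(Y,f_*c)\geq p\,b_\nu(X,c)$ for all effective $c\in NS(X)$.
\end{prop}
\begin{proof}
Let $v$ be a valuation of $K(X)$ as above and $w$ its restriction to
$K(Y)$. Taking $u_1,u_2$ in $K(Y)$ we see that
$v(f^*\sigma_Y)=w(\sigma_Y)$. So $v$ is essential if and only if $w$ is,
and we can normalize the generators so that $f^*\sigma_Y=\sigma_X$. The
value group is divisible and the residue characteristic is zero, hence for
each $w$ we have (see \cite{EP})
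\begin{equation}\label{eq:fund}
\sum_{v|w}[k(v):k(w)]=p .
\end{equation}

Assume that $w$ is ruled, with $k(w)=k(E_Y)(y')$. Then every $v$ over $w$
is ruled, and $k(E_Y)\subset k(E_X)$, because a rational curve does not
dominate $E_Y$. Let $\psi_v:E_X\to E_Y$ be the corresponding morphism. By
\eqref{eq:form},
\[
\psi_v^*\eta_Y\wedge dy'/y'=\pm\,\eta_X\wedge dy/y .
\]
Therefore $y'=u\,y^{\pm m_v}$ with $u\in k(E_X)$ and $m_v\geq1$, and
\begin{equation}\label{eq:mv}
m_v\,\psi_v^*\eta_Y=\pm\eta_X,\qquad [k(v):k(w)]=m_v\deg\psi_v .
\end{equation}

(1) Identify $E_X$ with $E_Y$. Up to a translation, $\psi_v$ is the
multiplication by $\pm n_v$ with $n_v\geq1$. By \eqref{eq:mv} the product
$r=m_vn_v$ is the same for all $v$ over $w$, and \eqref{eq:fund} becomes
$r\sum n_v=p$. So $r=1$ or $\sum n_v=1$. In both cases all the $n_v$ are
equal to $1$, and $\sum m_v=p$. For $\phi\in K(Y)$ we have
$d_v(f^*\phi)=m_vd_w(\phi)$, hence
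$\sum_vd_v(f^*\phi)\geq p\sum_wd_w(\phi)$. Since $f^*[\phi]-[f^*\phi]$ is
effective or zero, (1) follows.

(2) Now every non-constant morphism $E_X\to E_Y$ has degree at least $p$.
We show first that if $v$ is ruled, so is $w$. Otherwise $k(w)$ is the
function field of a rational end $W$ of the chain of $Y$. The only pole of
$\sigma_Y|_W$, on $W$ and on all its blow-ups, is the double curve $E_Y$.
So the two poles $y=0$ and $y=\infty$ of the form \eqref{eq:form} both lie
over $E_Y$, each with degree at least $p$. This gives $[k(v):k(w)]\geq2p$,
against \eqref{eq:fund}.

By \eqref{eq:fund} and \eqref{eq:mv}, a ruled $v$ is therefore the only
extension of its restriction $w$, and $\deg\psi_v=p$, $m_v=1$. Given
$\phi\in K(X)$, choose general $s,s'\in k$ and put
\[
\phi'=\mathrm{Norm}_{K(X)/K(Y)}\Bigl(\frac{\phi-s}{\phi-s'}\Bigr).
\]
The polar divisor of $\phi'$ is contained in the direct image of the curve
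$\phi=s'$, so $f_*[\phi]-[\phi']$ is effective or zero.

Let $v$ be one of the finitely many ruled valuations with $d_v(\phi)>0$.
The residue of $\phi'$ at $w$ is the norm of
$(\bar\phi-s)/(\bar\phi-s')$. On the geometric generic fibre of the ruling
it is the product of the $p$ conjugates
$(\bar\phi_i-s)/(\bar\phi_i-s')$, each of degree $d_v(\phi)$. For general
$s,s'$ no zero of a factor is a pole of another factor. Hence
$d_w(\phi')=p\,d_v(\phi)$, and summing over $v$ we obtain (2).
\end{proof}

\section{K3 surfaces with an isogeny of prime degree}\label{sec:main}
We return to an isogeny $f:X\dra Y$ of prime degree $p$ over $\C$. We
identify the period domains of $T_X$ and $T_Y$ by $f_*$, and we denote by
$\mathcal D$ the connected component containing the period of $X$. A point
$\omega\in\mathcal D$ near this period gives marked deformations $X_\omega$
and $Y_\omega$ of $X$ and $Y$.

\begin{defi}
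The isogeny $f$ is \emph{unobstructed} if for all such $\omega$ there is an
isogeny $X_\omega\dra Y_\omega$ of degree $p$ with the same action on
cohomology as $f$.
\end{defi}

\begin{theorem}\label{main}
Let $f:X\dra Y$ be a local quotient of prime degree $p$ between complex
projective K3 surfaces of Picard number $\rho$.

(1) We have $\rho\geq8$.

(2) Assume that
\begin{equation}\tag{$*$}
T_X\simeq U\oplus T',\quad\text{where $T'$ is isotropic of rank at least three.}
\end{equation}
Then $f^*T_Y\subset pT_X^\vee$ and $\ell_p(X)+\ell_p(Y)\geq22-\rho$.
\end{theorem}

The theorem is a consequence of Proposition \ref{prop:upper}, of
Proposition \ref{prop:def} below, and of the following result, in which
there is no assumption on the singularities of $f$.

\begin{theorem}\label{thm:lower}
Let $f$ be an unobstructed isogeny of prime degree $p$. Assume that $(*)$
holds and that $f^*T_Y\not\subset pT_X^\vee$. Then $\mu(f)\geq p^2$. Both
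assumptions are satisfied if $\rho\leq7$.
\end{theorem}

We check the last statement at once. If $\rho\leq7$, then $T_X$ has rank at
least $15$ and its discriminant group has at most seven generators. So
$T_X\simeq U\oplus T'$ by \cite[Corollary 1.13.5]{N2}, and $T'$ is
isotropic because it is indefinite of rank at least five. The second
assumption follows from Lemma \ref{lem:length}. In the rest of the section
$f$ satisfies the hypotheses of Theorem \ref{thm:lower}.

\subsection{Two isotropic planes}

\begin{lemma}\label{lem:plane}
There are isotropic vectors $e_1,e_2\in T_X$ and $e_1',e_2'\in T_Y$ with
\[
e_1\cdot e_2=e_1'\cdot e_2'=1,\qquad f_*e_1=e_1',\qquad f_*e_2=p\,e_2' .
\]
\end{lemma}
\begin{proof}
Put $T=T_X$ and $T_0=f^*T_Y$, so that $pT\subset T_0\subset T$. It is
enough to find isotropic vectors $e_1\in T$ and $e_2\in T_0$ with
$e_1\cdot e_2=1$. Indeed we can then take $e_1'=f_*e_1$ and define $e_2'$
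by $f^*e_2'=e_2$.

We first work over $\Z_p$. By assumption there are $x\in T\otimes\Z_p$ and
$y\in T_0\otimes\Z_p$ with $x\cdot y=1$. Write $x^2=2\alpha$ and
$y^2=2p\beta$, with $\alpha,\beta\in\Z_p$. By Hensel's lemma the equation
$\beta+c+p\alpha c^2=0$ has a solution $c\in\Z_p$. The vector $y+pcx$ is
isotropic, lies in $T_0\otimes\Z_p$, and its product with $x$ is a unit.
Dividing it by this unit we get a vector $\epsilon_2$, and we put
$\epsilon_1=x-\alpha\epsilon_2$. The pair $(\epsilon_1,\epsilon_2)$ solves
the problem over $\Z_p$.

Let $u_1,u_2$ be the standard basis of the summand $U$ in $(*)$. By Witt's
theorem there is an isometry $\gamma_p$ of $T\otimes\Q_p$ with
$\gamma_pu_i=\epsilon_i$. Since $T'$ has rank at least three, we can modify
$\gamma_p$ by an isometry of $T'\otimes\Q_p$ so that its determinant and
its spinor norm are trivial. The lattice $T$ is indefinite, so strong
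approximation \cite[104:4]{OM} gives an isometry $\gamma$ of $T\otimes\Q$
which preserves $T\otimes\Z_l$ for all primes $l\neq p$ and is as close as
we want to $\gamma_p$. As $T$ and $T_0$ agree away from $p$, the vectors
$e_i=\gamma u_i$ have the required properties.
\end{proof}

The orthogonal complement of $\langle e_1,e_2\rangle$ is rationally
isometric to $T'$, so it contains a primitive isotropic vector $a$. By
\eqref{eq:T} we have $f_*a=\kappa a'$, with $a'$ primitive in $T_Y$ and
$\kappa\in\{1,p\}$. We consider the primitive isotropic planes
\[
J_i=\langle e_i,a\rangle\subset T_X,\qquad
J_i'=\langle e_i',a'\rangle\subset T_Y,\qquad i=1,2 .
\]
The map $f_*:J_i\to J_i'$ has matrix $\mathrm{diag}(1,\kappa)$ for $i=1$
and $\mathrm{diag}(p,\kappa)$ for $i=2$. Exchanging the indices if
$\kappa=p$, we obtain
\begin{equation}\label{eq:planes}
f_*J_1=\kappa J_1',\qquad [J_2':f_*J_2]=p .
\end{equation}

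Let $\Gamma_X$ be the group of the isometries of $T_X$ which preserve
$\mathcal D$ and act trivially on $T_X^\vee/T_X$, and define $\Gamma_Y$ in
the same way. The reflection in the $(-2)$-vector $e_1-e_2$ belongs to
$\Gamma_X$ and exchanges $J_1$ and $J_2$. The reflection in $e_1'-e_2'$
belongs to $\Gamma_Y$ and exchanges $J_1'$ and $J_2'$. Note that $f_*$ does
not carry the first reflection to the second.

\subsection{The two degenerations}
Zariski open subsets of $M_X=\Gamma_X\backslash\mathcal D$ and
$M_Y=\Gamma_Y\backslash\mathcal D$ are coarse moduli spaces of K3 surfaces
polarized by the lattices $NS(X)$ and $NS(Y)$ \cite{Do}. Let $\Gamma$ be a
neat subgroup of finite index in $\Gamma_X\cap\Gamma_Y$, let
$M=\Gamma\backslash\mathcal D$, and let $K$ be an algebraic closure of
$\C(M)$. The finite maps from $M$ to $M_X$ and $M_Y$ give K3 surfaces $X_K$
and $Y_K$ over $K$, whose N\'eron--Severi groups are identified with
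$NS(X)$ and $NS(Y)$.

The graphs of the isogenies with the cohomology class of $f$ form a
constructible subset of a relative Chow variety. Since $f$ is unobstructed,
the image of this subset in $M$ contains a Euclidean open set, and so it is
Zariski dense. Hence there is an isogeny $X_K\dra Y_K$ of degree $p$ which
acts as $f$ on the N\'eron--Severi groups.

A primitive isotropic plane defines a one-dimensional cusp of $M$, and over
this cusp a toroidal compactification has a single irreducible boundary
divisor, which does not depend on any choice \cite{AMRT}. Let $\nu_i$ be an
extension to $K$ of the valuation given by the divisor of $J_i$. Choose a
transcendence basis $t,x_1,\dots,x_r$ of $\C(M)$, where $t$ is a local
equation of the divisor and the $x_j$ are algebraically independent on it.
With $k=\overline{\C(x_1,\dots,x_r)}$, the pair $(K,\nu_i)$ is as in
Section \ref{sec:II}.

\begin{lemma}\label{lem:curves}
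The surfaces $X_K$ and $Y_K$ are of type II at $\nu_1$ and at $\nu_2$, and
the curves $E_X$ have no complex multiplication. At $\nu_1$ we have
$E_X\simeq E_Y$. At $\nu_2$ there is an isogeny $E_X\to E_Y$ of degree $p$.
\end{lemma}
\begin{proof}
Give very general complex values to the $x_j$. Over a countable field of
definition of all our data, this specialization extends to an isomorphism
$k\simeq\C$. So it is enough to consider a complex one-parameter
degeneration whose period tends to a very general point of the cusp of
$J_i$. Such a degeneration is of type II, the plane $J_i$ is the weight one
part of the limit Hodge structure, and the double curve is the quotient of
$\C$ by the limit of the lattice of periods $\omega\cdot J_i$ (see
\cite{Fr}). Here $\omega\in T_X\otimes\C$ is normalized by
$\omega\cdot a=1$. The limit is a very general lattice, so there is no
complex multiplication.

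The period of $Y_\omega$ is $\omega'=f_*\omega/p$, and
$\omega'\cdot f_*x=\omega\cdot x$ for $x\in T_X$. So the inclusion of the
period lattice of $E_X$ in that of $E_Y$ is the inclusion
$f_*J_i\subset J_i'$. We conclude by \eqref{eq:planes}.
\end{proof}

\begin{lemma}\label{lem:same}
We have $b_{\nu_1}(X_K,\cdot)=b_{\nu_2}(X_K,\cdot)$ and
$b_{\nu_1}(Y_K,\cdot)=b_{\nu_2}(Y_K,\cdot)$.
\end{lemma}
\begin{proof}
The planes $J_1$ and $J_2$ are equivalent under $\Gamma_X$, so they define
the same boundary divisor of $M_X$. Hence $\nu_1$ and $\nu_2$ induce the
same valuation ring on $\C(M_X)$, and their valuation rings in $K$ are
conjugate under some $\theta\in\mathrm{Gal}(K/\C(M_X))$ \cite{EP}. The
surface $X_K$ and its conjugate by $\theta$ give the same $K$-point of the
coarse moduli space, so they are isomorphic as $NS(X)$-polarized surfaces.

Thus $\theta$ lifts to a semilinear automorphism of $X_K$ which is the
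identity on $NS(X)$. It carries the ruled valuations over $\nu_1$ to those
over $\nu_2$, and preserves the numbers $d_v(\phi)$ and the classes
$[\phi]$. This proves the first equality. The second one follows in the
same way from the equivalence of $J_1'$ and $J_2'$ under $\Gamma_Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Lemma \ref{lem:same} we can omit the valuation from the notation
$b_{\nu_i}$. By Lemma \ref{lem:curves} we can apply part (2) of Proposition
\ref{prop:two} at $\nu_2$ and part (1) at $\nu_1$. For every effective
$c\in NS(Y_K)$ we get
\[
b(Y_K,f_*f^*c)\geq p\,b(X_K,f^*c)\geq p^2\,b(Y_K,c).
\]
Take $A$ and $c$ as in Lemma \ref{lem:bound}, with $b(Y_K,c)\geq1$. Then
\[
A\cdot(f_*f^*)^nc\ \geq\ b\bigl(Y_K,(f_*f^*)^nc\bigr)\ \geq\ p^{2n}
\qquad\text{for all } n\geq1,
\]
and so $\mu(f)\geq p^2$.
\end{proof}

\section{Families of local quotients}\label{sec:fam}

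\begin{prop}\label{prop:def}
A local quotient is unobstructed.
\end{prop}
\begin{proof}
Let $\mathcal Y\to S$ be the Kuranishi family of $Y$, and let
$S_0\subset S$ be the smooth locus where $NS(Y)$ remains of type $(1,1)$.
We shrink $S$ whenever necessary. Choose a differentiable trivialization
$\mathcal Y\simeq Y\times S$. We pull back the complex structure of
$\mathcal Y$ by the local diffeomorphisms $f\times\mathrm{id}$ and
$j_x\times\mathrm{id}$. In this way $(X\setminus\Sigma)\times S$ and
$V_x\times S$ become holomorphic families over $S$, with local isomorphisms
to $\mathcal Y$.

\emph{Step 1: the curves $C_x$ deform over $S_0$.} Let $C$ be a component
of $C_x$. Its normal bundle in $V_x$ is $\mathcal O(-2)$, which has $h^0=0$
and $h^1=1$. So near $C$ the relative Douady space is a subspace of $S$
defined by one equation. It is contained in the locus where the non-zero
class $j_{x*}C\in NS(Y)$ has type $(1,1)$. This locus is a smooth
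hypersurface containing $S_0$, so $C$ deforms along all of it.

\emph{Step 2: the groups $G_x$ deform.} Over $S_0$ we now have a
deformation of $V_x$ which preserves the whole configuration $C_x$. It
blows down to a deformation of the rational double point $U_x/G_x$
\cite{Ri} in which the type of the singularity is constant. This
deformation is trivial, because $S_0$ is reduced and, in the semiuniversal
deformation of a rational double point, only the central fibre has a
singularity of the same type.

The complement of the deformed curves in $V_x\times S_0$ has fundamental
group $G_x$. By what we have just seen, its universal cover can be
completed, by adding one point to each fibre, to a smooth family
$\mathcal U_x\to S_0$ with central fibre $U_x$. Outside a smaller ball
around $x$ this family coincides with $(U_x\setminus\{x\})\times S_0$.

\emph{Step 3: gluing.} We remove the smaller balls from $X\times S_0$ and
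glue in the $\mathcal U_x$. The result is a smooth proper family of K3
surfaces $X_s$ with central fibre $X$, together with meromorphic maps
$f_s:X_s\dra Y_s$ of degree $p$. Their graphs vary continuously, so $f_s^*$
is constant. The period of $X_s$ is therefore the image by $f^*$ of the
period of $Y_s$. As the periods of the $Y_s$, $s\in S_0$, fill an open
subset of $\mathcal D$, the isogeny is unobstructed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop:def} the isogeny is unobstructed, and by
Proposition \ref{prop:upper} we have $\mu(f)<p^2$. So the hypotheses of
Theorem \ref{thm:lower} cannot all hold. This shows that $\rho\geq8$, and
that $(*)$ implies $f^*T_Y\subset pT_X^\vee$. The inequality in (2) is
Lemma \ref{lem:length}.
\end{proof}

\noindent\textbf{Remark.} If $Y$ is very general in a moduli space of
lattice polarized K3 surfaces, then every isogeny onto $Y$ is unobstructed.
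Indeed the isogenies are parametrized by countably many varieties, on each
of which the action on cohomology is locally constant. It suffices to avoid
the images of those which do not dominate the moduli space and the critical
values of the others. So Theorem \ref{thm:lower} applies to all isogenies
of prime degree onto such a $Y$, provided $\rho\leq7$.

\section{Final remarks}\label{sec:final}
1. Some local hypothesis is necessary in Theorem \ref{main}. A very general
surface $y^2=x^3+B(t)$, with $\deg B=12$, has $\rho=2$, and complex
multiplication on its fibres gives self-maps of degree $3$ and of every
prime degree $p\equiv1\bmod 3$. By the theorem they are not local
quotients. The hypothesis $(*)$ cannot be dropped either. In Example 2 of
Section \ref{sec:prel}, with $A$ very general and principally polarized, we
have $\rho=17$, $\ell_p(X)=0$ and $\ell_p(Y)\leq1$. Here $T_X=T_A(2)$ has
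no vector of square $-2$, so the reflection used in Lemma \ref{lem:same}
does not exist.

2. Nikulin involutions give local quotients with $\rho=9$. We do not know
whether $\rho=8$ occurs. By Theorem \ref{main} it would require
$\ell_p(X)+\ell_p(Y)\geq14$.

3. Two difficulties separate these results from an answer to Shafarevich's
question. The proof of Proposition \ref{prop:upper} needs a local symmetry
at each point of indeterminacy, and this can fail when the branch curve has
cusps. Moreover in composite degree an isogeny can act non-trivially both
on the double curve and on the rulings, and then the argument of
Proposition \ref{prop:two} does not give the full degree as a factor.

\end{document}
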